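\documentclass[11pt,reqno,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Dir}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\PI}{PI}

\title[Optimal Mixing for Colorings at Girth Five]{Optimal Mixing for Colorings at Girth Five: Linearization and Entropy Tensorization}
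\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Metropolis Glauber dynamics walks on the proper $k$-colorings of a graph by repeatedly offering a random color to a random vertex. Jain, Mizgerd, and Vigoda (2026) showed that for $k\ge(1+\delta)\Delta$ it mixes in $O_\delta(n\log n)$ steps on $n$-vertex graphs of girth at least $7$ and maximum degree $\Delta\ge\Delta_0(\delta)$, with a constant independent of $\Delta$ and $k$. Their proof combines a non-Markovian coupling with a burn-in analysis. Boban et al.\ (2026) have since removed the girth hypothesis by way of auxiliary hard-core models.

We give a short, self-contained proof of the theorem of Jain, Mizgerd, and Vigoda, valid for girth at least $5$. It needs no burn-in and no auxiliary model.

The main step approximates the conditional distribution of the color of a vertex by a sum of contributions from its neighbors. This linear part is a contraction, and the error is controlled by the same Poincar\'e inequality that is being proved by induction. Two exponential moment bounds then turn the Poincar\'e inequality into approximate tensorization of entropy.
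\end{abstract}

\maketitle

\section{Introduction}

How many colors does a local Markov chain need in order to produce a random proper coloring of a graph quickly? This question has guided work on Markov chain Monte Carlo for three decades, with the expectation that barely more than the maximum degree should be enough. For graphs of large degree and girth at least $7$, Jain, Mizgerd, and Vigoda~\cite{JMV} confirmed this up to a factor $1+\delta$, with a mixing time of the best possible order. The purpose of this paper is to give a short proof of their theorem.

Let $G=(V,E)$ have $n$ vertices and maximum degree $\Delta$, and write $[k]=\{1,\dots,k\}$. A \emph{$k$-coloring} is a vector $x\in[k]^V$ with $x_v\ne x_w$ for every edge $vw$. The target is the uniform distribution $\pi$ on $k$-colorings.

\begin{definition}[Metropolis Glauber dynamics]\label{def:metropolis}
From a $k$-coloring $x$, one step of the chain is as follows.
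\begin{enumerate}
\item Draw a pair $(v,c)$ uniformly from $V\times[k]$.
\item If no neighbor of $v$ has color $c$, change $x_v$ to $c$. Otherwise stay at $x$.
\end{enumerate}
\end{definition}

The transition matrix is symmetric, so it preserves $\pi$.

\begin{remark}
A \emph{heat-bath} update at $v$ instead draws $x_v$ from its conditional distribution under $\pi$ given all other colors. Our inequalities are phrased in terms of such updates. The Metropolis rule enters only in Section~\ref{sec:mixing}.
\end{remark}

We write $\Tmix$ for the first time at which the law of the chain is within total variation distance $1/4$ of $\pi$ for every starting coloring. The order $n\log n$ is the best one can hope for on graphs of bounded degree~\cite{HS}.

Jerrum~\cite{Jerrum} proved rapid mixing for $k>2\Delta$, and Vigoda~\cite{Vigoda} for $k>11\Delta/6$. Dyer and Frieze~\cite{DF} showed that fewer colors suffice at large girth and degree, because the colorings that the chain typically visits are \emph{locally uniform}; see also~\cite{DFHV,Hayes}. Hayes and Vigoda~\cite{HV} introduced a non-Markovian coupling to reach $k\ge(1+\delta)\Delta$ when $\Delta$ is at least of order $\log n$. That approach was completed, and extended to constant degrees, in~\cite{JMV}. For fixed $\Delta$ and girth large in terms of $\Delta$, Chen, Liu, Mani, and Moitra~\cite{CLMM} need only $\Delta+3$ colors.

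The subject has moved quickly since~\cite{JMV}. For large $\Delta$, Chen and Liu~\cite{CL} proved a spectral gap for $k\ge(1+\delta)\Delta$ at girth $5$, which gives mixing time $O_\delta(n^2\log k)$. Also for large $\Delta$, but with no girth hypothesis, Yang~\cite{Yang} reached every ratio $k/\Delta$ above $1+1/e$, and Boban, Chen, Feng, Guo, Liu, Liu, Yang, and Zhang~\cite{Boban} obtained mixing time $O_\delta(n\log n)$ for $k\ge(1+\delta)\Delta$. Mizgerd~\cite{Mizgerd} proved polynomial mixing on all graphs for $k\ge\Delta+2$, and reports an independent proof by Shi and Shao.

We prove the following statement. For girth at least $7$ it is the main theorem of~\cite{JMV}.

\begin{theorem}\label{thm:main}
Given $\delta>0$, there are $\Delta_0(\delta)$ and $C(\delta)$ with the following property. If $G$ has $n$ vertices, girth at least $5$, and maximum degree $\Delta\ge\Delta_0(\delta)$, and if $k\ge(1+\delta)\Delta$, then the chain of Definition~\ref{def:metropolis} satisfies
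\[
\Tmix\le C(\delta)\,n\log n.
\]
\end{theorem}

The statement also follows from the stronger results of~\cite{Boban}, so the contribution here is the proof. Its only outside inputs are textbook properties of relative entropy, listed in Section~\ref{sub:notation}.

\subsection{Technical Overview}

Let $X\sim\pi$. Let $\pi_v$ be the law of $X_v$, and let $p_v$ be its conditional law given all other colors. For each $v$ take a function $u_v$ on the colors with mean zero under $\pi_v$, and write $p_v[u_v]$ for its mean under $p_v$. A neighbor of color $c$ deprives $v$ of an option whose probability is $\pi_v(c)$ on average. This suggests the approximation
\begin{equation}\label{eq:overview}
\sum_v p_v[u_v]\ \approx\ \text{constant}-\sum_v\sum_{w\in N(v)}\pi_v(X_w)\,u_v(X_w).
\end{equation}
Since $\pi_v\equiv1/k$, the right side acts on $(u_v)$ as the adjacency matrix of $G$ divided by $-k$. This operator has norm at most $\Delta/k$, which explains the threshold.

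For a single $v$ the approximation is poor: the true loss is zero if another neighbor already blocks $c$, and is larger than average otherwise. However, the total effect of $X_w$ on the left side of~\eqref{eq:overview} is a sum over the neighbors of $w$. In the absence of $4$-cycles, the fluctuations in this sum average out.

\medskip
\noindent{\bf Stage I: Variance.}
We first use~\eqref{eq:overview} to prove a Poincar\'e inequality.

\begin{theorem}\label{thm:simple-variance}
In the setting of Theorem~\ref{thm:main}, every function $f$ of $X$ satisfies
\[
\Var f\le O_\delta(1)\sum_{v}\E\Var\bigl(f\mid X_{V\setminus\{v\}}\bigr).
\]
\end{theorem}

The proof is by induction on $n$, in a class of weighted list colorings (Theorem~\ref{thm:poincare}). Conditioning on one vertex gives the inequality with a worse constant. That is already enough to show that the error in~\eqref{eq:overview} has variance $O_\delta(1/k)\sum_v\Var u_v(X_v)$. For large $k$ the worse constant therefore does no harm, and the contraction restores the original one.

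\medskip
\noindent{\bf Stage II: Entropy.}
To get mixing time $n\log n$ we need the analogous inequality for relative entropy, known as approximate tensorization. Subscripts denote marginals.

\begin{theorem}\label{thm:simple-entropy}
In the setting of Theorem~\ref{thm:main}, every distribution $\nu$ on $k$-colorings satisfies
\[
\KL(\nu\|\pi)\le O_\delta(1)\sum_v\Bigl(\KL(\nu\|\pi)-\KL(\nu_{V\setminus\{v\}}\|\pi_{V\setminus\{v\}})\Bigr).
\]
\end{theorem}

The general version is Theorem~\ref{thm:entropy}. We leave each vertex free with probability $\theta$ and reveal the other colors. A differential inequality shows that lowering $\theta$ from $1$ to a small constant costs only a constant factor. At that density a vertex has at most $\theta k$ free neighbors on average, each of influence $O_\delta(1/k)$, and a one-step recursion finishes the proof.

\subsection{Comparison with previous work}

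To our knowledge, the earlier proofs of the full statement of~\cite{JMV}, with a constant independent of $\Delta$, are those of~\cite{JMV} and~\cite{Boban}.

\medskip
\noindent{\bf Coupling and local uniformity.}
The coupling of~\cite{HV,JMV} deals with blocked colors by editing past and future updates. In~\cite{JMV} this requires a bounding chain, a proof of bijectivity, and local uniformity along the trajectory of the dynamics. Here blocked colors are handled by one variance estimate, and local uniformity is needed only under $\pi$ and only in $L^2$. The quantity $Q_v$ in Section~\ref{sec:uniformity} is a static version of the bias field of~\cite{Hayes,JMV}, and the convexity bound used there goes back to~\cite{DF}.

\medskip
\noindent{\bf The Poincar\'e inequality.}
Our outer plan is that of Boban et al.~\cite{Boban}: obtain a crude Poincar\'e inequality from smaller instances, improve it, and then pass to entropy. For the improvement they decouple the color classes, construct a hidden hard-core model, analyze an auxiliary chain on it by path coupling, and bound the errors by an extended Bochner method. Lemma~\ref{lem:linear} replaces all of these steps, at the price of the girth hypothesis. It also bounds the one-vertex projections of $f$ directly by the Dirichlet form, so our induction needs no degree-dependent constants.

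Lemma~\ref{lem:marginals}(1) is an averaged form of the contraction condition on stars of Chen and Liu~\cite{CL}; compare also~\cite{CLMM}. We do not need their Bochner expansion or Fourier analysis. Induction by conditioning on one site is in the tradition of Lu and Yau~\cite{LY}. The use of~\eqref{eq:overview} is close in spirit to the approximate inverses of influence matrices in~\cite{CYYZ}.

\medskip
\noindent{\bf From variance to entropy.}
Lemma~\ref{lem:one-vertex}(1) is a weak form of entropic independence, and its derivation from variance bounds under tilts follows~\cite{AJKPV,CE}. Revealing a random set of vertices is the method of Chen, Liu, and Vigoda~\cite{CLV}. To avoid a dependence on $\Delta$, the proof in~\cite{Boban} uses a sharper entropic independence bound at low degrees and a revealing process adapted to the degrees. We keep independent revealing and use a recursion of Dobrushin type; see~\cite{CMT,Marton} for tensorization under weak dependence. The preprints~\cite{Block,Restrictions} also pass from spectral independence to entropy factorization, the second by way of random restrictions. We have not compared their arguments with Section~\ref{sec:entropy} in detail, and we claim no priority for that principle.

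\medskip
\noindent{\bf Girth requirement.}
The girth is used only in Section~\ref{sec:uniformity}. There we need that two vertices have at most one common neighbor, and that an edge together with its neighbors induces a tree.

\subsection{Notation}\label{sub:notation}

A vertex $v$ has neighborhood $N(v)$ and degree $d(v)$, and $B_1(v)=N(v)\cup\{v\}$. For a distribution $q$ and a function $u$ we write $q[u]=\sum_cq(c)u(c)$. For a random variable $f$ we write $\|f\|=(\E f^2)^{1/2}$.

We fix $\eta\in(0,1/2)$, which will eventually be $\delta/(2+2\delta)$. \emph{From now on, constants in $O(\cdot)$ and $\Theta(\cdot)$ depend only on $\eta$, and $k\ge k_0(\eta)$ is sufficiently large.}

The relative entropy is $\KL(\nu\|\mu)=\nu[\log(\nu/\mu)]$. We use its chain rule, its joint convexity, and the fact that it does not increase when one Markov kernel is applied to both arguments. We also use Pinsker's inequality $2\|\nu-\mu\|_{\mathrm{TV}}^2\le\KL(\nu\|\mu)$ and the variational inequality
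\begin{equation}\label{eq:variational}
\nu[F]\le\KL(\nu\|\mu)+\log\mu[e^F].
\end{equation}

\subsection{Outline of Paper}

Section~\ref{sec:instances} sets up the class of distributions for the induction, and Section~\ref{sec:uniformity} establishes local uniformity for them. The Poincar\'e inequality is proved in Section~\ref{sec:variance} and entropy tensorization in Section~\ref{sec:entropy}. Section~\ref{sec:mixing} deduces Theorem~\ref{thm:main}.

\section{Weighted List Colorings}\label{sec:instances}

We need a class of distributions that is closed under conditioning and leaves room for the small tilts of Section~\ref{sec:entropy}.

\begin{definition}\label{def:instance}
An \emph{instance} is a graph $G=(V,E)$ of girth at least $5$ with weights $\lambda_v:[k]\to\{0\}\cup[1/2,1]$ such that
\[
\Lambda_v:=\sum_c\lambda_v(c)\ge d(v)+\eta k\qquad\text{for all }v\in V.
\]
The \emph{list} of $v$ is $L_v=\{c:\lambda_v(c)>0\}$. The distribution of the instance is $\pi(x)\propto\prod_v\lambda_v(x_v)$ on $k$-colorings $x$. The instance is \emph{plain} if all weights are $0$ or $1$ and $|L_v|\ge d(v)+2\eta k$ for all $v$.
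\end{definition}

Greedy coloring shows that $\pi$ is well defined. All degrees are at most $k$. Conditioning on $x_v=c$, which we call \emph{pinning}, amounts to deleting $v$ and setting $\lambda_w(c)=0$ for $w\in N(v)$. This lowers $d(w)$ by $1$ and $\Lambda_w$ by at most $1$. Hence instances, and plain instances, are closed under pinning.

Let $X\sim\pi$. For $w\in N(v)$ define random probability vectors on $[k]$ by
\begin{align*}
p_v(c)&\propto\lambda_v(c)\,\one\{X_y\ne c\text{ for all }y\in N(v)\},\\
p_v^w(c)&\propto\lambda_v(c)\,\one\{X_y\ne c\text{ for all }y\in N(v)\setminus\{w\}\}.
\end{align*}
Thus $p_v$ is the law of $X_v$ given all other colors, $\E p_v=\pi_v$, and $p_v^w$ does not depend on $X_w$. Both normalizing sums lie in $[\eta k,k]$, so
\[
p_v(c),\ p_v^w(c)\le b:=\frac1{\eta k}.
\]
By averaging, $b$ also bounds the probability that $X_v=c$ given the colors of any set of other vertices.

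A \emph{test function at $v$} is a function $u:[k]\to\mathbb R$ that vanishes outside $L_v$. It is \emph{centered} if $\pi_v[u]=0$. We put $\|u\|_v^2=\pi_v[u^2]$. For a family $\bu=(u_v)_{v\in V}$ with $u_v$ a test function at $v$, we put $\|\bu\|^2=\sum_v\|u_v\|_v^2$.

\begin{fact}\label{fact:basic}
Let $u$ be a test function at $v$.
\begin{enumerate}
\item We have $\pi_v(c)=\Theta(1/k)$ for $c\in L_v$. Hence $\sum_cu(c)^2=O(k\|u\|_v^2)$, and $q[u^2]=O(\|u\|_v^2)$ for every probability vector $q$ with entries at most $b$.
\item If $u$ is centered, then $\|p_v[u]\|\le(1-\gamma)\|u\|_v$, where $\gamma\in(0,1)$ depends only on $\eta$.
\item For $w\in N(v)$,
\begin{equation}\label{eq:removal}
p_v[u]-p_v^w[u]=p_v^w(X_w)\bigl(p_v[u]-u(X_w)\bigr),
\end{equation}
and consequently $\|p_v[u]-p_v^w[u]\|=O(\|u\|_v/k)$.
\end{enumerate}
\end{fact}

\begin{proof}
Let $a,c\in L_v$ and reveal the neighbors of $v$ one at a time. With probability at least $(1-2b)^k=\Theta(1)$ none has color $a$ or $c$, and then $p_v(a),p_v(c)\ge1/(2k)$. This proves (1), and shows that $\E[p_v(a)p_v(c)]=\Theta(\pi_v(a)\pi_v(c))$. For centered $u$ we get
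\[
\|u\|_v^2-\|p_v[u]\|^2=\frac12\sum_{a,c}\E[p_v(a)p_v(c)]\,(u(a)-u(c))^2=\Theta(\|u\|_v^2),
\]
which is (2).

The vector $p_v$ is $p_v^w$ conditioned to avoid $X_w$. Thus $(1-p_v^w(X_w))\,p_v[u]=p_v^w[u]-p_v^w(X_w)u(X_w)$, which rearranges to~\eqref{eq:removal}. The norm bound follows from $p_v^w\le b$, $\|p_v[u]\|\le\|u\|_v$, and $\|u(X_w)\|=O(\|u\|_v)$.
\end{proof}

For a function $f$ of $X$, set
\[
D_vf=f-\E[f\mid X_{V\setminus\{v\}}],\qquad\Dir(f)=\sum_v\|D_vf\|^2.
\]
The operator $D_v$ is an orthogonal projection in $L^2(\pi)$, and
\begin{equation}\label{eq:projection}
\|D_vf\|\le\|f-f'\|\qquad\text{whenever $f'$ does not depend on $X_v$}.
\end{equation}
An instance satisfies the Poincar\'e inequality $\PI(A)$ if $\Var f\le A\,\Dir(f)$ for all $f$. We use two constants, both depending only on $\eta$:
\[
K=\frac{16}{\eta^2},\qquad K_1=\frac{(1+\sqrt K)^2}{\gamma^2}\ge K.
\]
The next two sections prove the following general form of Theorem~\ref{thm:simple-variance}.

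\begin{theorem}\label{thm:poincare}
Every instance satisfies $\PI(K)$.
\end{theorem}

\section{Local Uniformity Properties of a Random Coloring}\label{sec:uniformity}

This section derives local consequences of the weaker inequality $\PI(K_1)$. The first is that averages over a neighborhood are concentrated.

\begin{lemma}\label{lem:concentration}
Assume $\PI(K_1)$, and let $v\in V$.
\begin{enumerate}
\item Every centered test function $u$ at $v$ satisfies $\|p_v[u]\|^2=O(\|u\|_v^2/k)$.
\item For every color $c$ and all real numbers $(t_w)_{w\in N(v)}$,
\[
\Bigl\|\sum_{w\in N(v)}t_w\bigl(p_w^v(c)-\pi_w(c)\bigr)\Bigr\|^2=O(k^{-2})\sum_{w\in N(v)}t_w^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $p_v[u]$ has mean zero and depends only on the colors in $N(v)$. By~\eqref{eq:projection} and Fact~\ref{fact:basic}(3), each of these at most $k$ vertices contributes $O(\|u\|_v^2/k^2)$ to $\Dir(p_v[u])$. This proves (1).

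For (2), apply Fact~\ref{fact:basic}(3) to the indicator of $c$. It gives
\begin{equation}\label{eq:one-color}
\|p_w(c)-p_w^y(c)\|=O(k^{-3/2})\qquad\text{for every edge }wy;
\end{equation}
if $c\notin L_w$, both terms vanish. Let $F=\sum_{w\in N(v)}t_w(p_w(c)-\pi_w(c))$, which has mean zero. By~\eqref{eq:projection} and~\eqref{eq:one-color},
\[
\|D_yF\|^2=O(k^{-3})\Bigl(\sum_{w\in N(v)\cap N(y)}|t_w|\Bigr)^2.
\]
For $y=v$ this is $O(k^{-2})\sum_wt_w^2$ by Cauchy--Schwarz. For $y\ne v$ the inner sum has at most one term, because $G$ has no $4$-cycle, and each $w$ occurs for at most $k$ vertices $y$. Hence $\|F\|^2\le K_1\Dir(F)=O(k^{-2})\sum_wt_w^2$. Finally, by~\eqref{eq:one-color}, replacing each $p_w$ by $p_w^v$ changes $F$ by a variable of squared norm $O(k^{-3})(\sum_w|t_w|)^2=O(k^{-2})\sum_wt_w^2$.
\end{proof}

We next estimate the marginals on a vertex and on an edge. Put $m_v(c)=\sum_{w\in N(v)}\pi_w(c)$. Part (1) below gives the contraction in Stage I. Part (2) is needed only in Stage II.

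\begin{lemma}\label{lem:marginals}
Assume $\PI(K_1)$.
\begin{enumerate}
\item For every vertex $v$ and color $c$, we have $d(v)\,\pi_v(c)\,m_v(c)\le(1-\eta/2)^2$.
\item For every edge $vw$ and all colors $a\ne c$,
\[
\Prob[X_v=a,\ X_w=c]=(1+O(1/k))\,\pi_v(a)\,\pi_w(c).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_v(c)=\sum_{w\in N(v)}p_w^v(c)$. Define a random probability vector $r_v$ and a deterministic one $\bar r_v$ by
\[
r_v(c)\propto\lambda_v(c)e^{-Q_v(c)},\qquad\bar r_v(c)\propto\lambda_v(c)e^{-m_v(c)}.
\]
Both $Q_v$ and $m_v$ take values in $[0,1/\eta]$, so both normalizing sums are $\Theta(k)$. Therefore $r_v(c)=O(1/k)$ and
\[
|r_v(c)-\bar r_v(c)|\le O(k^{-1})\,|Q_v(c)-m_v(c)|+O(k^{-2})\sum_a|Q_v(a)-m_v(a)|.
\]
Lemma~\ref{lem:concentration}(2) with $t_w=1$ gives $\|Q_v(a)-m_v(a)\|=O(k^{-1/2})$ for every $a$. It follows that
\begin{equation}\label{eq:r-concentrated}
\|r_v(c)-\bar r_v(c)\|=O(k^{-3/2}).
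\end{equation}

Condition on the colors outside $B_1(v)$. As $G$ has no triangle, $B_1(v)$ induces a star, and the vectors $p_w^v$ for $w\in N(v)$ are now determined. Summing over the colors of the leaves, we see that the conditional probability of $X_v=c$ is proportional to
\[
\lambda_v(c)\prod_{w\in N(v)}\bigl(1-p_w^v(c)\bigr)=(1+O(1/k))\,\lambda_v(c)e^{-Q_v(c)},
\]
where we used $\sum_wp_w^v(c)^2\le kb^2$. Normalizing and taking expectations yields
\begin{equation}\label{eq:mean-field}
\pi_v(c)=(1+O(1/k))\,\E r_v(c)=\bar r_v(c)+O(k^{-3/2}).
\end{equation}

Since $\sum_a\lambda_v(a)m_v(a)\le d(v)\le\Lambda_v$, Jensen's inequality gives $\sum_a\lambda_v(a)e^{-m_v(a)}\ge\Lambda_v/e$. Together with $me^{-m}\le1/e$, this shows that $\bar r_v(c)m_v(c)\le1/\Lambda_v$. By~\eqref{eq:mean-field} and $d(v)+\eta k\le\Lambda_v\le k$,
\[
d(v)\,\pi_v(c)\,m_v(c)\le\frac{d(v)}{\Lambda_v}+O(k^{-1/2})\le1-\eta+O(k^{-1/2}).
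\]
This proves (1) for large $k$.

For (2) we may assume $a\in L_v$ and $c\in L_w$. Condition on the colors outside $B_1(v)\cup B_1(w)$. This set induces a tree, since the girth is at least $5$. Summing over the colors of its vertices other than $v$ and $w$, we see that the conditional law of $(X_v,X_w)$ gives the pair $(a,c)$ a mass proportional to
\[
\one\{a\ne c\}\ \lambda_v(a)\prod_{y\in N(v)\setminus\{w\}}\bigl(1-p_y^v(a)\bigr)\cdot\lambda_w(c)\prod_{y\in N(w)\setminus\{v\}}\bigl(1-p_y^w(c)\bigr).
\]
For every value of $X$, the two products equal $e^{-Q_v(a)}$ and $e^{-Q_w(c)}$ up to factors $1+O(1/k)$, because each omitted term is at most $b$. The excluded diagonal has mass $\sum_{a'}r_v(a')r_w(a')=O(1/k)$. So for $a\ne c$ the conditional probability is $(1+O(1/k))\,r_v(a)r_w(c)$. By~\eqref{eq:r-concentrated} and Cauchy--Schwarz,
\[
\E[r_v(a)r_w(c)]=\E r_v(a)\cdot\E r_w(c)+O(k^{-3}).
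\]
Now (2) follows from the first equality in~\eqref{eq:mean-field} and $\pi_v(a)\pi_w(c)=\Theta(k^{-2})$.
\end{proof}

\section{Analysis of the variance}\label{sec:variance}

\subsection{The linear approximation}

The next lemma is the precise form of~\eqref{eq:overview}: the error is small, and the linear part is a contraction.

\begin{lemma}\label{lem:linear}
Assume $\PI(K_1)$. For a family $\bu$ of centered test functions, define
\begin{align*}
R(\bu)&=\sum_vp_v[u_v]+\sum_v\sum_{w\in N(v)}\pi_v(X_w)\,u_v(X_w),\\
M(\bu)&=\sum_v\sum_{w\in N(v)}\sum_c\pi_v(c)u_v(c)\,\pi_w(c)u_w(c).
\end{align*}
Then $\Var R(\bu)=O(\|\bu\|^2/k)$ and $|M(\bu)|\le(1-\eta/2)\|\bu\|^2$.
\end{lemma}

\begin{proof}
Fix $w$. By~\eqref{eq:removal}, $R(\bu)$ differs from a function that does not depend on $X_w$ by $A_w+A_w'$, where
\[
A_w=\sum_{v\in N(w)}\bigl(\pi_v(X_w)-p_v^w(X_w)\bigr)u_v(X_w),\qquad
A_w'=\sum_{v\in N(w)}p_v^w(X_w)\,p_v[u_v].
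\]
The colors off $w$ determine the vectors $p_v^w$, and given these colors $X_w$ takes each value with probability at most $b$. By Lemma~\ref{lem:concentration}(2) and Fact~\ref{fact:basic}(1),
\[
\|A_w\|^2\le b\sum_c\Bigl\|\sum_{v\in N(w)}u_v(c)\bigl(\pi_v(c)-p_v^w(c)\bigr)\Bigr\|^2=O(k^{-2})\sum_{v\in N(w)}\|u_v\|_v^2.
\]
By Cauchy--Schwarz and Lemma~\ref{lem:concentration}(1),
\[
\|A_w'\|^2\le b^2k\sum_{v\in N(w)}\|p_v[u_v]\|^2=O(k^{-2})\sum_{v\in N(w)}\|u_v\|_v^2.
\]
Using~\eqref{eq:projection} and summing over $w$, we get $\Dir(R(\bu))=O(\|\bu\|^2/k)$. The first claim follows from $\PI(K_1)$.

For the second claim, fix $c$ and omit it from the notation. We have
\[
\pi_v\pi_w|u_vu_w|\le\tfrac12\sqrt{\pi_v\pi_w}\,\bigl(\pi_vu_v^2+\pi_wu_w^2\bigr).
\]
So the contribution of $c$ to $M(\bu)$ has absolute value at most
\[
\sum_v\pi_vu_v^2\sum_{w\in N(v)}\sqrt{\pi_v\pi_w}\le\sum_v\pi_vu_v^2\sqrt{d(v)\,\pi_v\,m_v}\le(1-\eta/2)\sum_v\pi_vu_v^2,
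\]
by Cauchy--Schwarz and Lemma~\ref{lem:marginals}(1). Now sum over $c$.
\end{proof}

\subsection{Closing the induction}

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
We induct on $n=|V|$, with $k$ and $\eta$ fixed. The case $n=0$ is trivial. Let $n\ge1$, let $f$ be a function of $X$, and put $\sigma=\sqrt{\Var f}$. Define a family $\bg$ of centered test functions by
\[
g_v(c)=\E[f\mid X_v=c]-\E f\qquad(c\in L_v).
\]
For every function $\varphi$ on the colors,
\begin{equation}\label{eq:cov}
\Cov(f,\varphi(X_v))=\pi_v[g_v\varphi].
\end{equation}
Take $\varphi=g_v$ and write $g_v(X_v)=D_v(g_v(X_v))+p_v[g_v]$. Since $D_v$ is self-adjoint and kills constants,
\begin{equation}\label{eq:split}
\|g_v\|_v^2\le\|D_vf\|\,\|g_v\|_v+\Cov(f,p_v[g_v]).
\end{equation}
The law of total variance, with the induction hypothesis applied after pinning $v$, gives
\begin{equation}\label{eq:total-variance}
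\sigma^2\le\|g_v\|_v^2+K\sum_{w\ne v}\|D_wf\|^2.
\end{equation}
We use these two inequalities first at one vertex and then summed over all vertices.

\medskip
\noindent\textbf{Step 1: one vertex.}
Fix any $v$. By~\eqref{eq:split} and Fact~\ref{fact:basic}(2), $\|g_v\|_v\le\sqrt{\Dir(f)}+(1-\gamma)\sigma$. By~\eqref{eq:total-variance}, $\sigma\le\|g_v\|_v+\sqrt{K\Dir(f)}$. Hence $\gamma\sigma\le(1+\sqrt K)\sqrt{\Dir(f)}$. As $f$ was arbitrary, the instance satisfies $\PI(K_1)$, and Lemma~\ref{lem:linear} applies to it.

\medskip
\noindent\textbf{Step 2: all vertices.}
By~\eqref{eq:cov}, the covariance of $f$ with the double sum in $R(\bg)$ is exactly $M(\bg)$. Summing~\eqref{eq:split} over $v$ therefore gives
\[
\|\bg\|^2\le\sqrt{\Dir(f)}\,\|\bg\|+\Cov(f,R(\bg))-M(\bg).
\]
By Step 1 and Lemma~\ref{lem:linear}, for large $k$,
\[
\Cov(f,R(\bg))\le\sqrt{K_1\Dir(f)}\cdot O(k^{-1/2})\|\bg\|\le\sqrt{\Dir(f)}\,\|\bg\|.
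\]
The threshold for $k$, here and in the preceding lemmas, depends only on $\eta$ and not on $n$. The bound on $M(\bg)$ now gives $(\eta/2)\|\bg\|^2\le2\sqrt{\Dir(f)}\,\|\bg\|$, that is, $\|\bg\|^2\le K\Dir(f)$. Summing~\eqref{eq:total-variance} over $v$, we conclude that
\[
n\sigma^2\le\|\bg\|^2+(n-1)K\Dir(f)\le nK\Dir(f).\qedhere
\]
\end{proof}

In particular, the conclusions of Lemma~\ref{lem:marginals} hold for every instance.

\section{Analysis of the entropy}\label{sec:entropy}

In this section the instance is plain and $\nu$ is a distribution on the support of $\pi$. For $S\subseteq V$ let
\[
H(S)=\KL(\nu\|\pi)-\KL(\nu_{V\setminus S}\|\pi_{V\setminus S}),
\]
and write $H(v)=H(\{v\})$ and $I=\sum_vH(v)$. Note that $H(\emptyset)=0$ and $H(V)=\KL(\nu\|\pi)$. Let a superscript $\tau$ denote conditioning on a coloring $\tau$ of $V\setminus S$. The chain rule says that
\begin{equation}\label{eq:chain}
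H(S)-H(S\setminus T)=\E_{\tau\sim\nu_{V\setminus S}}\KL(\nu^\tau_T\|\pi^\tau_T)\qquad(T\subseteq S).
\end{equation}
In particular, $H$ is nondecreasing. Our goal is the following general form of Theorem~\ref{thm:simple-entropy}.

\begin{theorem}\label{thm:entropy}
There is $K_2=K_2(\eta)$ such that $\KL(\nu\|\pi)\le K_2I$ for every plain instance and every $\nu$.
\end{theorem}

\subsection{Exponential moments}

By Taylor's theorem,
\begin{equation}\label{eq:taylor}
\log\E e^Y=O(\E Y^2)\qquad\text{if $\E Y=0$ and $|Y|=O(1)$}.
\end{equation}

\begin{lemma}\label{lem:moments}
Let $\bu$ be a family of centered test functions with $|u_v(c)|\le\eta/2$ for all $v$ and $c$. Then
\begin{enumerate}
\item $\log\E\exp\bigl(\sum_vu_v(X_v)\bigr)=O(\|\bu\|^2)$;
\item $\log\E\exp\bigl(k\,p_v[u_v]\bigr)=O(k\|u_v\|_v^2)$ for every $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=\sum_vu_v(X_v)$ and $\psi(t)=\log\E e^{tF}$, so that $\psi(0)=\psi'(0)=0$. The second derivative $\psi''(t)$ is the variance of $F$ under the distribution $\tilde\pi$ with weights $\lambda_v(c)e^{tu_v(c)-\eta/2}$. For $t\in[0,1]$ the nonzero weights lie in $[1-\eta,1]$, and their sum at $v$ is at least $|L_v|-\eta k\ge d(v)+\eta k$. So they form an instance. Theorem~\ref{thm:poincare}, \eqref{eq:projection}, and Fact~\ref{fact:basic}(1) give
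\[
\psi''(t)\le K\sum_v\tilde\pi_v[u_v^2]=O(\|\bu\|^2),
\]
which proves (1).

For (2), write $u=u_v$ and reveal the colors of $N(v)$ one at a time. The conditional expectations of $k\,u(X_v)$ form a martingale that starts at $0$ and ends at $k\,p_v[u]$. Suppose that $w$ is the next neighbor, and let $\pi'$ be the distribution of the instance pinned at the earlier ones. By Lemma~\ref{lem:marginals}(2) for $\pi'$, the next increment is
\[
k\sum_{a\ne X_w}(1+O(1/k))\,\pi'_v(a)u(a)-k\,\pi'_v[u]=O\bigl(|u(X_w)|+\pi'_v[\,|u|\,]\bigr).
\]
This is $O(1)$, and its conditional second moment is $O(\pi'_w[u^2]+\pi'_v[u^2])=O(\|u\|_v^2)$ by Fact~\ref{fact:basic}(1). Applying~\eqref{eq:taylor} conditionally to each of the at most $k$ increments proves (2).
\end{proof}

\subsection{Marginals at one vertex}

\begin{lemma}\label{lem:one-vertex}
There is $C=C(\eta)\ge1$ such that
\begin{enumerate}
\item $\sum_v\KL(\nu_v\|\pi_v)\le C\bigl(\KL(\nu\|\pi)+I\bigr)$;
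\item $\KL(\nu_v\|\pi_v)\le2H(v)+\frac Ck\KL(\nu_{N(v)}\|\pi_{N(v)})$ for every $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The density $\nu_v/\pi_v$ may be as large as order $k$, so we first smooth it by a heat-bath update. Let $\bar\nu_v(c)=\nu[p_v(c)]$, which is at most $b$. By~\eqref{eq:chain} with $S=T=\{v\}$ and joint convexity, $\KL(\nu_v\|\bar\nu_v)\le H(v)$. Define $u_v=\bar\nu_v/\pi_v-1$ on $L_v$. This is a centered test function with $|u_v|=O(1)$ and $\bar\nu_v[u_v]=\|u_v\|_v^2$. Applying~\eqref{eq:variational} on the support of $\bar\nu_v$, we get
\begin{equation}\label{eq:smoothing}
\begin{split}
\KL(\nu_v\|\pi_v)&=\KL(\nu_v\|\bar\nu_v)+\nu_v[\log(1+u_v)]\\
&\le2\KL(\nu_v\|\bar\nu_v)+\log\bar\nu_v[1+u_v]\le2H(v)+\|u_v\|_v^2.
\end{split}
\end{equation}

Let $t>0$ be small enough that $|tu_v|\le\eta/2$ for all $v$. Apply~\eqref{eq:variational} to the three functions $t\sum_vu_v(X_v)$, $\ t(\bar\nu_v[u_v]-u_v)$, and $tk\,p_v[u_v]$, with reference measures $\pi$, $\bar\nu_v$, and $\pi_{N(v)}$. Their exponential moments are bounded by Lemma~\ref{lem:moments}(1), by~\eqref{eq:taylor} with Fact~\ref{fact:basic}(1), and by Lemma~\ref{lem:moments}(2), respectively. The result is
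\begin{align*}
t\sum_v\nu_v[u_v]&\le\KL(\nu\|\pi)+O(t^2\|\bu\|^2),\\
t\|u_v\|_v^2-t\,\nu_v[u_v]&\le H(v)+O(t^2\|u_v\|_v^2),\\
tk\|u_v\|_v^2&\le\KL(\nu_{N(v)}\|\pi_{N(v)})+O(t^2k\|u_v\|_v^2).
\end{align*}
Choose $t=t(\eta)$ so that each $O(t^2)$ factor is at most $t/4$. Adding the first line to the sum over $v$ of the second gives $\|\bu\|^2\le(2/t)(\KL(\nu\|\pi)+I)$. The third line gives $\|u_v\|_v^2\le\frac2{tk}\KL(\nu_{N(v)}\|\pi_{N(v)})$. Substituting these bounds in~\eqref{eq:smoothing} proves both parts.
\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Write $\partial_v(S)=H(S\cup\{v\})-H(S\setminus\{v\})$. Let $S_\theta$ contain each vertex independently with probability $\theta$, and let $h(\theta)=\E H(S_\theta)$. We must bound $h(1)$.

\medskip
\noindent\textbf{Step 1: two inequalities for $H$.}
Pin $V\setminus S$ to $\tau\sim\nu_{V\setminus S}$, apply Lemma~\ref{lem:one-vertex} to $\nu^\tau$ and the plain instance $\pi^\tau$, and average over $\tau$ using~\eqref{eq:chain}. For $v\in S$, the pinned version of $H(v)$ averages to $H(v)$ itself. Part (1) of the lemma becomes
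\begin{equation}\label{eq:global}
\sum_{v\in S}\partial_v(S)\le C\bigl(H(S)+I\bigr).
\end{equation}
For $v\notin S$, part (2) with free set $S\cup\{v\}$, together with the monotonicity of $H$, gives
\[
\partial_v(S)\le2H(v)+\frac Ck\bigl(H(S\cup\{v\})-H(S\setminus N(v))\bigr).
\]
Here $H(S\cup\{v\})=\partial_v(S)+H(S)$. Taking $k\ge2C$ and rearranging, we obtain
\begin{equation}\label{eq:local}
\partial_v(S)\le4H(v)+\frac{2C}k\bigl(H(S)-H(S\setminus N(v))\bigr)\qquad(v\notin S).
\end{equation}

\medskip
\noindent\textbf{Step 2: small density.}
Let $\theta_0=1/(4C)$, and define
\[
\bar H(U)=\E H(S_{\theta_0}\cap U),\qquad\beta_v=\max_{U\subseteq V\setminus\{v\}}\E\,\partial_v(S_{\theta_0}\cap U).
\]
Adding a new vertex $w$ to a set $U$ increases $\bar H(U)$ by $\theta_0\,\E\,\partial_w(S_{\theta_0}\cap U)\le\theta_0\beta_w$. Therefore
\[
\bar H(U)-\bar H(U\setminus N(v))\le\theta_0\sum_{w\in N(v)}\beta_w,\qquad h(\theta_0)=\bar H(V)\le\theta_0\sum_w\beta_w.
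\]
Apply~\eqref{eq:local} to $S=S_{\theta_0}\cap U$, take expectations, and maximize over $U\subseteq V\setminus\{v\}$. This gives
\[
\beta_v\le4H(v)+\frac1{2k}\sum_{w\in N(v)}\beta_w.
\]
All degrees are at most $k$, so summing over $v$ yields $\sum_v\beta_v\le8I$. Hence $h(\theta_0)\le2I$.

\medskip
\noindent\textbf{Step 3: raising the density.}
Differentiating the product measure gives $h'(\theta)=\sum_v\E\,\partial_v(S_\theta)$. The variable $\partial_v(S_\theta)$ is independent of the event $v\in S_\theta$. So by~\eqref{eq:global},
\[
\theta h'(\theta)=\E\sum_{v\in S_\theta}\partial_v(S_\theta)\le C\bigl(h(\theta)+I\bigr).
\]
Thus $\theta^{-C}(h(\theta)+I)$ is nonincreasing on $(0,1]$, and
\[
\KL(\nu\|\pi)=h(1)\le\theta_0^{-C}\bigl(h(\theta_0)+I\bigr)\le3(4C)^C\,I.\qedhere
\]
\end{proof}

\section{Fast Mixing: proof of Theorem~\ref{thm:main}}\label{sec:mixing}

Set $\eta=\delta/(2+2\delta)$ and $\Delta_0=k_0(\eta)$. The hypotheses of Theorem~\ref{thm:main} give $k\ge k_0(\eta)$ and $k-\Delta\ge2\eta k$. So $G$ with all weights equal to $1$ is a plain instance, and its distribution is uniform on the $k$-colorings. Theorems~\ref{thm:simple-variance} and~\ref{thm:simple-entropy} are therefore special cases of Theorems~\ref{thm:poincare} and~\ref{thm:entropy}.

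\begin{proof}[Proof of Theorem~\ref{thm:main}]
The transition matrix is $P=\frac1n\sum_vP_v$, where $P_v$ is the Metropolis update at $v$. Let $J_v$ be the heat-bath update at $v$. Each color absent from $N(v)$ is assigned to $v$ with probability at least $1/k$ by $P_v$, and with probability at most $1/(\eta k)$ by $J_v$. Hence
\[
P_v=\eta J_v+(1-\eta)P_v'
\]
for a stochastic matrix $P_v'$, which preserves $\pi$ because $P_v$ and $J_v$ do. For any distribution $\nu$ on $k$-colorings we have $\KL(\nu P_v'\|\pi)\le\KL(\nu\|\pi)$, and the chain rule gives $\KL(\nu J_v\|\pi)=\KL(\nu\|\pi)-H(v)$. By convexity and Theorem~\ref{thm:entropy},
\[
\KL(\nu P\|\pi)\le\KL(\nu\|\pi)-\frac\eta n\sum_vH(v)\le\Bigl(1-\frac\eta{K_2n}\Bigr)\KL(\nu\|\pi).
\]
A point mass has relative entropy at most $n\log k$, and by Pinsker's inequality it suffices to reduce this to $1/8$. Thus
\[
\Tmix\le\bigl\lceil(K_2/\eta)\,n\log(8n\log k)\bigr\rceil.
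\]
If $k\le8\Delta$, then $k\le8n$ and this is $O_\delta(n\log n)$.

If $k>8\Delta$, the classical coupling argument applies (compare~\cite{Jerrum}). Run two copies of the chain with the same pairs $(v,c)$, and suppose that they currently differ at $j$ vertices. At least $(k-2\Delta)j$ pairs remove a disagreement. A pair can create one only if $c$ is one of the two colors of a disagreeing neighbor of $v$, and there are at most $2\Delta j$ such pairs. So each step multiplies the expected number of disagreements by at most $1-(k-4\Delta)/(kn)\le1-1/(2n)$. This gives $\Tmix\le\lceil2n\log(4n)\rceil$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJKPV}
N.~Anari, V.~Jain, F.~Koehler, H.~T.~Pham, and T.-D.~Vuong.
Entropic independence: optimal mixing of down-up random walks.
In \emph{STOC}, 2022.

\bibitem{Boban}
M.~Boban, X.~Chen, W.~Feng, H.~Guo, J.~Liu, K.~Liu, X.~Yang, and X.~Zhang.
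Optimal mixing of Glauber dynamics for multi-spin systems near the tree uniqueness threshold.
arXiv:2612.26738.

\bibitem{CMT}
P.~Caputo, G.~Menz, and P.~Tetali.
Approximate tensorization of entropy at high temperature.
\emph{Ann. Fac. Sci. Toulouse Math.}, 2015. arXiv:1405.0608.

\bibitem{CL}
X.~Chen and K.~Liu.
A spectral local-to-global principle for spin systems on graphs with girth at least five.
arXiv:2608.25491.

\bibitem{CYYZ}
X.~Chen, X.~Yang, Y.~Yin, and X.~Zhang.
Spectral independence beyond total influence on trees and related graphs.
In \emph{SODA}, 2025.

\bibitem{CE}
Y.~Chen and R.~Eldan.
Localization schemes: a framework for proving mixing bounds for Markov chains.
In \emph{FOCS}, 2022.

\bibitem{CLMM}
Z.~Chen, K.~Liu, N.~Mani, and A.~Moitra.
Strong spatial mixing for colorings on trees and its algorithmic applications.
In \emph{FOCS}, 2023.

\bibitem{CLV}
Z.~Chen, K.~Liu, and E.~Vigoda.
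Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion.
In \emph{STOC}, 2021.

\bibitem{DF}
M.~Dyer and A.~Frieze.
Randomly coloring graphs with lower bounds on girth and maximum degree.
\emph{Random Structures \& Algorithms}, 2003.

\bibitem{DFHV}
M.~Dyer, A.~Frieze, T.~P.~Hayes, and E.~Vigoda.
Randomly coloring constant degree graphs.
\emph{Random Structures \& Algorithms}, 2013.

\bibitem{Hayes}
T.~P.~Hayes.
Local uniformity properties for Glauber dynamics on graph colorings.
\emph{Random Structures \& Algorithms}, 2013.

\bibitem{HS}
T.~P.~Hayes and A.~Sinclair.
A general lower bound for mixing of single-site dynamics on graphs.
\emph{Ann. Appl. Probab.}, 2007.

\bibitem{HV}
T.~P.~Hayes and E.~Vigoda.
A non-Markovian coupling for randomly sampling colorings.
In \emph{FOCS}, 2003.

\bibitem{JMV}
V.~Jain, C.~Mizgerd, and E.~Vigoda.
Sampling colorings close to the maximum degree: non-Markovian coupling and local uniformity.
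arXiv:2604.11938.

\bibitem{Jerrum}
M.~Jerrum.
A very simple algorithm for estimating the number of $k$-colorings of a low-degree graph.
\emph{Random Structures \& Algorithms}, 1995.

\bibitem{LY}
S.~L.~Lu and H.-T.~Yau.
Spectral gap and logarithmic Sobolev inequality for Kawasaki and Glauber dynamics.
\emph{Comm. Math. Phys.}, 1993.

\bibitem{Marton}
K.~Marton.
Logarithmic Sobolev inequalities in discrete product spaces.
\emph{Combin. Probab. Comput.}, 2019.

\bibitem{Mizgerd}
C.~Mizgerd.
The Glauber dynamics mixes rapidly on $(\Delta+2)$-colorings.
arXiv:2612.51126.

\bibitem{Vigoda}
E.~Vigoda.
Improved bounds for sampling colorings.
\emph{J. Math. Phys.}, 2000.

\bibitem{Yang}
X.~Yang.
Glauber dynamics for sampling colorings: rapid mixing above $(1+1/\mathrm{e})\Delta$ via hidden hard-core models.
arXiv:2611.04699.

\bibitem{Block}
\emph{Degree-free block factorization of entropy from spectral independence}.
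Preprint, arXiv:2612.46366.

\bibitem{Restrictions}
\emph{Entropy tensorisation from random restrictions: one influence criterion for colourings and mutual choices}.
Preprint, arXiv:2612.48223.

\end{thebibliography}

\end{document}
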